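\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof for the Grad-Mercier equation]{A short proof of uniqueness and regularity for the Grad-Mercier equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caffarelli, Farah and Restrepo on existence, uniqueness and regularity for the Grad-Mercier equation. Uniqueness follows by looking at the maximum of one function of two points. An integration by parts shows that the right-hand side is H\"older continuous, which yields existence and improves interior $C^{1,1}$ regularity to $C^{2,1/15}$. We determine the domains in which the solution is $C^{1,1}$ up to the boundary; not every $C^{1,1}$ domain is one of them. In a separate section we shorten the proof that semilinear free boundaries have locally finite $\Hn$ measure, and obtain the conjectured exponent $1/3$ at the dead core.
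\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\Omega\subset\R^n$ be a bounded domain of class $C^{1,1}$. We consider the Grad-Mercier problem
\begin{equation}\label{GM}
\begin{cases}
-\Delta u(x)=g(|u\ge u(x)|)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in which $|u\ge t|$ is the Lebesgue measure of $\{y\in\Omega:u(y)\ge t\}$. It is a simplified form of Grad's model for a confined plasma, where the source on a flux surface depends on the volume that the surface encloses.

Existence for problems of this kind goes back to Mossino and Temam \cite{MT}, and was extended to fully nonlinear operators by Caffarelli and Tomasetti \cite{CT}. Caffarelli, Farah and Restrepo \cite[Theorem 1.1]{CFR} proved uniqueness and $C^{1,1}$ regularity for non-decreasing $g$. They also found that the solution has a plateau, or dead core, at its maximum when $g$ changes sign, and they studied the boundary of this plateau. More recently, Ashby and Pryer \cite{AsP}, who take the continuum theorem from \cite{CFR}, approximated the solution by minimizing a strictly convex energy built from the decreasing rearrangement. That convexity offers a variational route to uniqueness; compare also \cite{BM}.

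Our purpose is to prove \cite[Theorem 1.1]{CFR} directly from the linear theory of the Laplacian. The proof uses neither rearrangements nor a variational characterization, and quotes no earlier result on \eqref{GM} or on semilinear equations.

\subsection{Statements of the main results}
The setting is that of \cite{CFR}.

\medskip\noindent\textbf{Assumptions:}
The function $g:[0,|\Omega|]\to\R$ is non-decreasing and $L$-Lipschitz for some $L>0$, and one of the following holds:
\begin{enumerate}
\item[$(H_1)$] $g>0$;
\item[$(H_2)$] $g$ has exactly one zero $\alpha$, and $0\le\alpha<|\Omega|$.
\end{enumerate}
In both cases
\begin{equation}\label{sign}
g(|\Omega|)>0,\qquad\text{and}\qquad g(s')>0\ \text{ whenever }s'>s\text{ and }g(s)\ge0.
\end{equation}

\medskip\noindent\textbf{Notations:}
A solution of \eqref{GM} is a weak solution in $H^1_0(\Omega)$. We write $D_u=\{u=\max u\}$ and $g_+=\max\{g,0\}$. The torsion function $\tau$ solves $-\Delta\tau=1$ in $\Omega$, $\tau=0$ on $\partial\Omega$. The letters $C$ and $c$ denote positive constants that may change from line to line.

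\medskip\noindent\textbf{Main results:}
The central statement is the following.

\begin{theorem}\label{main}
Problem \eqref{GM} has a unique solution $u$. It satisfies
\[
\Delta u\in C^{0,1/15}(\overline\Omega)\qquad\text{and}\qquad u\in C^{2,1/15}_{\rm loc}(\Omega).
\]
If $\partial\Omega$ is of class $C^{2,\sigma}$ for some $\sigma>0$, then $u\in C^{1,1}(\overline\Omega)$. In a general $C^{1,1}$ domain, $u\in C^{1,1}(\overline\Omega)$ if and only if $\tau\in C^{1,1}(\overline\Omega)$.
\end{theorem}

In \cite[Theorem 1.1]{CFR}, $C^{1,1}$ regularity up to the boundary is asserted in every $C^{1,1}$ domain. That assertion needs a correction: it fails already for $g\equiv1$, where $u=\tau$ (Proposition \ref{example}). Theorem \ref{main} establishes it in every domain where it is true. In all other respects Theorem \ref{main} contains the statement of \cite{CFR}, and it adds the $C^2$ regularity left open there.

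The two remaining results concern the free boundary and play no role in the proof of Theorem \ref{main}. The lower bound below is from \cite[Theorem 1.2]{CFR}. The upper bound was conjectured in that paper and proved there with exponent $1/5$.

\begin{theorem}\label{sharp}
Assume $(H_2)$. Then $|D_u|=\alpha$. If in addition $\alpha>0$ and $g'\ge c$ a.e.\ in $[\alpha,|\Omega|]$, then $\Hn(\partial D_u)<\infty$ and, with $C=C(g,\Omega)$,
\[
\tfrac1C(\max u-u(x))^{1/3}\le g(|u\ge u(x)|)\le C(\max u-u(x))^{1/3}\qquad\text{in }\Omega.
\]
\end{theorem}

For the last result, let $f:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing with $f(0)=0$, and put $F(t)=\int_0^tf$. We use one hypothesis:
\begin{enumerate}
\item[$(A)$] there are $\kappa,t_0>0$ and $1<b<\min\{2,1+\kappa/2\}$ such that $tf(t)\ge\kappa F(t)$ and $F(t)\ge ct^b$ for $0<t\le t_0$.
\end{enumerate}

\begin{theorem}\label{semilinear}
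Assume $(A)$. Let $O\subset\R^n$ be open, and let $0\le v\in C^1(O)$ satisfy $\Delta v=f(v)$ in $\{v>0\}$. Then $FB(v):=O\cap\partial\{v>0\}$ has locally finite $\Hn$ measure in $O$.
\end{theorem}

This contains \cite[Theorem 1.5]{CFR}, whose hypotheses include $tf(t)/F(t)\to\omega\in[1,2)$ as $t\to0$. Indeed, that limit gives $(A)$ with $\kappa=\omega-\e$ and $b=\omega+\e$ for small $\e$, by integration of $(\log F)'\le b/t$.

\subsection{Remarks on the proof of Theorem \ref{main}}
The uniqueness proof in \cite{CFR} takes the largest multiple of one solution that lies below the other. Contact at $\partial\Omega$ is excluded by Hopf's lemma and a Lipschitz estimate for the distribution function. Contact at the dead cores is then treated by a case analysis and a translation. We keep the multiple and the translation from that proof but use them at the same time, by maximizing
\[
\lambda u(x)-v(y)\qquad\text{over }|x-y|\le\e .
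\]
The maximum is automatically interior, and the dead core needs no separate treatment. Doubling variables \cite{CIL} and taking suprema over balls \cite{C87} are standard devices. Comparing superlevel sets at a contact point is also standard in nonlocal front propagation \cite{Sl}.

For regularity, \cite{CFR} invokes a theorem of Shahgholian \cite{Sh}, which rests on the Alt-Caffarelli-Friedman monotonicity formula. We use instead Caffarelli's elementary bound for $D^2u$ on the set where $\nabla u$ is small \cite{C98}. In \cite[Lemmas 4.4 and 4.5]{CFR} that bound is applied at the level of the dead core. Our observation is that, together with Chebyshev's inequality, it gives a H\"older estimate at every level. The estimate is stable under approximation of $g$, so it also makes existence, which \cite{CFR} quotes from \cite{CT}, a short fixed point argument.

\subsection{Organization of the paper}
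Section \ref{prelim} contains two lemmas, on the sign and on the H\"older continuity of the right-hand side. Theorem \ref{main} is proved in Section \ref{uniq}, which ends with the counterexample at the boundary. Theorems \ref{sharp} and \ref{semilinear} are proved in Section \ref{fb}.

\section{Preliminary results}\label{prelim}

We use two standard facts; see \cite[Chapters 7 and 9]{GT}. First, if $w\in H^1_0(\Omega)$ and $\Delta w$ is bounded, then $\|w\|_{W^{2,p}(\Omega)}\le C\|\Delta w\|_{L^p(\Omega)}$ for $1<p<\infty$, and hence $w\in C^{1,\sigma}(\overline\Omega)$ for all $\sigma<1$. Second, for such $w$,
\begin{equation}\label{level}
\Delta w=0\quad\text{a.e.\ on each level set }\{w=t\}.
\end{equation}
Both facts apply to solutions of \eqref{GM}, whose right-hand side is bounded. For the same reason, weak solutions coincide with the $W^{2,p}$-viscosity solutions used in \cite{CFR}; see \cite{CCKS}.

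Given $u$, we set
\[
M=\max u,\qquad \phi(t)=g(|u\ge t|)\quad(t\in\R).
\]
The function $\phi$ is non-increasing and left-continuous, and it is continuous at $t$ if $|u=t|=0$. The first lemma is a variant of \cite[Lemma 2.2]{CFR}; the replacement of $g$ by $g_+$ also appears in \cite{AsP}.

\begin{lemma}\label{basic}
Let $u$ solve \eqref{GM}, or the same problem with $g_+$ in place of $g$. Then $u>0$ in $\Omega$, and $\phi$ is non-negative and continuous on $[0,M]$. In particular, the two problems have the same solutions.
\end{lemma}

\begin{proof}
Let $m=\min_{\overline\Omega}u$. Since $\phi(m)=g(|\Omega|)>0$, the set $\{u=m\}$ is null by \eqref{level}. Thus $\phi>0$ near $m$, and $u$ is superharmonic near $\{u=m\}\cap\Omega$. By the strong maximum principle this null set is open, hence empty. So $u>0$ in $\Omega$.

If $\phi(M)<0$, then by left-continuity $u$ is subharmonic near $D_u$. This makes the non-empty compact set $D_u\subset\Omega$ open, which is absurd. So $\phi\ge\phi(M)\ge0$ on $[0,M]$. Finally, if $|u=t|>0$, then $\phi(t)=0$ by \eqref{level}, and therefore $\phi\equiv0$ on $[t,M]$. Hence $\phi$ is continuous on $[0,M]$.
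\end{proof}

\begin{lemma}\label{holder}
If $u$ solves \eqref{GM}, then
\[
0\le\phi(a)-\phi(b)\le C(b-a)^{1/15}\qquad\text{for }0\le a<b\le M,
\]
where $C$ depends only on $\Omega$, $L$ and an upper bound for $g(|\Omega|)$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, $|\Delta u|\le g(|\Omega|)$, and so $\|D^2u\|_{L^2(\Omega)}\le C$.

\medskip\noindent\textit{Step 1.} We show that for every $\e>0$,
\begin{equation}\label{smallgrad}
\int_{\{|\nabla u|<\e\}}(\Delta u)^2\le C\sqrt\e .
\end{equation}
Choose a Lipschitz cutoff $0\le\eta\le1$, compactly supported in $\Omega$, with $|\nabla\eta|\le\e^{-1/2}$ and $\eta=1$ where $\dist(\cdot,\partial\Omega)\ge2\sqrt\e$. For small $h>0$ let $w=(u(\cdot+he_i)-u)/h$. Since $-\Delta u=\phi(u)$ and $\phi$ is non-increasing, $w\Delta w\ge0$. With $T(s)=\max\{-\e,\min\{s,\e\}\}$ we thus have $\int\eta\,T(w)\Delta w\ge0$, and integration by parts gives
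\[
\int_{\{|w|<\e\}}\eta|\nabla w|^2\le\e\int|\nabla\eta||\nabla w|\le C\sqrt\e .
\]
Letting $h\to0$, Fatou's lemma gives the same bound with $\partial_iu$ in place of $w$. Summing over $i$ controls the part of the integral in \eqref{smallgrad} where $\eta=1$. The rest of $\Omega$ has measure at most $C\sqrt\e$ and $\Delta u$ is bounded, so \eqref{smallgrad} follows.

\medskip\noindent\textit{Step 2.} Suppose that $2\delta:=\phi(a)-\phi(b)>0$. Choose $t\in(a,b)$ with $\phi(t)=\phi(a)-\delta$, and let $E=\{a\le u<t\}$. Then $|E|\ge\delta/L$, because $g$ is $L$-Lipschitz, and $-\Delta u\ge\phi(t)\ge\delta$ on $E$. Testing the equation with $\min\{(u-a)_+,t-a\}$ gives $\int_E|\nabla u|^2\le C(b-a)$. We split $E$ according to whether $|\nabla u|<\e$, and use \eqref{smallgrad} and Chebyshev's inequality:
\[
\frac{\delta^3}{L}\le\int_E(\Delta u)^2\le C\sqrt\e+C\,\frac{b-a}{\e^2}.
\]
The choice $\e=(b-a)^{2/5}$ yields $\delta^3\le C(b-a)^{1/5}$.
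\end{proof}

Since $u$ is Lipschitz, Lemma \ref{holder} and the interior Schauder estimate show that every solution satisfies
\begin{equation}\label{reg}
\Delta u\in C^{0,1/15}(\overline\Omega),\qquad u\in C^{2,1/15}_{\rm loc}(\Omega).
\end{equation}
In particular, the equation holds at every point of $\Omega$.

\section{Uniqueness and existence}\label{uniq}

\begin{theorem}\label{unique}
Any two solutions $u$ and $v$ of \eqref{GM} coincide.
\end{theorem}

\begin{proof}
Suppose that $u>v$ somewhere. Fix $\lambda\in(0,1)$ with $m:=\max(\lambda u-v)>0$, and then $0<\e<\dist(\{u\ge m\},\partial\Omega)$. Let $(x,y)$ maximize
\[
\lambda u(x)-v(y)\qquad\text{among }x,y\in\overline\Omega\text{ with }|x-y|\le\e .
\]
Since $v\ge0$, we have $u(x)\ge m$, so $x,y\in\Omega$. Put $s=|u\ge u(x)|$ and $s'=|v\ge v(y)|$.

If $u(x')\ge u(x)$ and $|x'-y'|\le\e$, then $y'\in\Omega$, and $v(y')\ge v(y)$ by maximality. Thus $\{v\ge v(y)\}$ contains the $\e$-neighborhood of the non-empty compact set $\{u\ge u(x)\}$, and so $s'>s$. As $g(s)\ge0$ by Lemma \ref{basic}, \eqref{sign} gives $g(s')>0$.

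On the other hand, $z\mapsto\lambda u(x+z)-v(y+z)$ has a local maximum at $z=0$. Hence
\[
g(s')=-\Delta v(y)\le-\lambda\Delta u(x)=\lambda g(s)\le\lambda g(s'),
\]
a contradiction. So $u\le v$, and by symmetry $u=v$.
\end{proof}

\begin{remark}
The argument is a comparison principle. If $u$ and $v$ solve \eqref{GM} with admissible functions $g_1\le g_2$, the same lines give $0<g_2(s')\le\lambda g_1(s)\le\lambda g_2(s')$ unless $u\le v$.
\end{remark}

\begin{proposition}\label{exist}
Problem \eqref{GM} has a solution.
\end{proposition}

\begin{proof}
We use twice the following observation: if $\|w-\tilde w\|_\infty\le\e$, then
\begin{equation}\label{sandwich}
|w\ge w(x)+2\e|\le|\tilde w\ge\tilde w(x)|\le|w\ge w(x)-2\e| .
\end{equation}

Assume first $(H_1)$. The set $\mathcal K=\{w\in H^1_0(\Omega):g(0)\le-\Delta w\le g(|\Omega|)\}$ is non-empty, convex and compact in $C(\overline\Omega)$. Define $S:\mathcal K\to\mathcal K$ by $-\Delta(Sw)(x)=g(|w\ge w(x)|)$. By \eqref{level}, all level sets of any $w\in\mathcal K$ are null. So if $w_k\to w$ in $\mathcal K$, then by \eqref{sandwich} the right-hand sides converge pointwise and boundedly, and $Sw_k\to Sw$ uniformly. Schauder's fixed point theorem provides a solution.

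Under $(H_2)$, let $u_k$ be the solution for $g_k=g_++1/k$, and let $\phi_k(t)=g_k(|u_k\ge t|)$. The function $\phi_k$ is constant on $(-\infty,0]$ and, since $|D_{u_k}|=0$, on $[\max u_k,\infty)$. By Lemma \ref{holder}, the $\phi_k$ are therefore uniformly H\"older continuous on $\R$. Along a subsequence, $u_k\to u$ in $C^1(\overline\Omega)$. Now \eqref{sandwich} with $w=u_k$ and $\tilde w=u$ gives
\[
\big|g_k(|u\ge u(x)|)-\phi_k(u_k(x))\big|\le C\|u_k-u\|_\infty^{1/15}\longrightarrow0 .
\]
As $\phi_k(u_k)=-\Delta u_k$, the limit solves $-\Delta u=g_+(|u\ge u(x)|)$. By Lemma \ref{basic} it solves \eqref{GM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence, uniqueness and the first two regularity assertions are Proposition \ref{exist}, Theorem \ref{unique} and \eqref{reg}. If $\partial\Omega\in C^{2,\sigma}$, then \eqref{reg} and the global Schauder estimate give $u\in C^{2,\min\{\sigma,1/15\}}(\overline\Omega)$. For less regular domains, the last assertion is the linear fact proved in Lemma \ref{torsion} below.
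\end{proof}

\subsection{Second derivatives at the fixed boundary}
We recall the higher order boundary Harnack inequality of De Silva and Savin \cite[Theorem 2.4]{DS}. Let $0<\sigma<1$, and work near a boundary point of a $C^{1,\sigma}$ domain. If $G>0$ is harmonic, $\Delta w\in C^{0,\sigma}$, and both $G$ and $w$ vanish on the boundary, then $w/G$ is $C^{1,\sigma}$ up to the boundary near that point.

\begin{lemma}\label{torsion}
Let $u\in H_0^1(\Omega)$ be positive and superharmonic, with $\Delta u\in C^{0,\sigma}(\overline\Omega)$ for some $\sigma\in(0,1)$. Then $D^2u$ is bounded in $\Omega$ if and only if $D^2\tau$ is.
\end{lemma}

\begin{proof}
Let $G$ be a Green function of $\Omega$. Near $\partial\Omega$, the functions $u$, $\tau$ and $G$ are Lipschitz, and by Hopf's lemma they are comparable to $\dist(\cdot,\partial\Omega)$. Applying the quoted result to $u/G$ and $\tau/G$, we find that $q=u/\tau$ belongs to $C^{1,\sigma}(\overline\Omega)$ and $q\ge c$.

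Fix $x\in\Omega$, let $2r=\dist(x,\partial\Omega)$, and let $\ell$ be the first order Taylor polynomial of $q$ at $x$. The function $w=u-\tau\ell=\tau(q-\ell)$ satisfies $|w|\le Cr^{2+\sigma}$ in $B_r(x)$. Moreover $\Delta w=\Delta u+\ell-2\nabla\tau\cdot\nabla\ell$ is bounded in $C^{0,\sigma}$, uniformly in $x$. The interior Schauder estimate gives $|D^2w(x)|\le C$. Hence $|D^2u-qD^2\tau|\le C$ in $\Omega$.
\end{proof}

The next example is the usual logarithmic obstruction to Schauder estimates at integer exponents. By Theorem \ref{main}, in such a domain $u\notin C^{1,1}(\overline\Omega)$ for every admissible $g$.

\begin{proposition}\label{example}
Let $n\ge2$, and let $\Omega$ coincide near $0$ with $\{x_n>\min\{x_1,0\}^2\}$. Then $\tau\notin C^{1,1}(\overline\Omega)$.
\end{proposition}

\begin{proof}
By Hopf's lemma, $\nabla\tau(0)=ae_n$ with $a>0$. If $\tau\in C^{1,1}(\overline\Omega)$, the functions $r^{-2}(\tau(rx)-arx_n)$ are bounded by $C|x|^2$ and their gradients by $C|x|$. Along a sequence $r\to0$ they converge to a continuous function $W$ on $\{x_n\ge0\}$ with
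\[
\Delta W=-1,\qquad|W|\le C|x|^2,\qquad W=-a\min\{x_1,0\}^2\ \text{ on }\{x_n=0\}.
\]
Put $z=x_1+ix_n$. The function $W+\frac12x_n^2+\frac a\pi\operatorname{Im}(z^2\log z)$ is harmonic in the half-space, vanishes on its boundary, and is $O(|x|^2\log|x|)$ at infinity. By reflection and Liouville's theorem it is a polynomial of degree at most two. Hence $\operatorname{Im}(z^2\log z)=O(|z|^2)$ at infinity, which is false on the ray $\arg z=\pi/4$.
\end{proof}

\section{Free boundary}\label{fb}

\subsection{Semilinear equations}
Let $f$ and $v$ be as in Theorem \ref{semilinear}; note that $\nabla v=0$ on $\{v=0\}$. Fix $\beta$ with $b<\beta<\min\{2,1+\kappa/2\}$. The following lemma is a local form of Modica's inequality \cite{Mo}. Estimates of this type near free boundaries are used in \cite{Ph,AP,CFR}. The proof below needs no preliminary gradient bound and no blow-up.

\begin{lemma}\label{modica}
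Each $x_0\in FB(v)$ has a neighborhood in which, for some $C_0>0$,
\begin{equation}\label{grad}
|\nabla v|^2\le Q(v),\qquad\text{where }Q(t)=2F(t)+C_0t^\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $P=|\nabla v|^2-2F(v)$. In $\{v>0\}$ we have $v\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $\nabla F(v)=\Delta v\,\nabla v$. The identity $\Delta|\nabla v|^2-2\operatorname{div}(\Delta v\,\nabla v)=2|D^2v|^2-2(\Delta v)^2$ extends to such $v$ by mollification. Thus $\Delta P=2|D^2v|^2-2f(v)^2$, and $P\in W^{2,p}_{\rm loc}\cap C^1$ in $\{v>0\}$. Since $D^2v\,\nabla v=\frac12\nabla P+f(v)\nabla v$, it follows that
\begin{equation}\label{Pineq}
|\nabla v|^2\Delta P\ge\tfrac12|\nabla P|^2+2f(v)\nabla P\cdot\nabla v\qquad\text{a.e.\ in }\{v>0\}.
\end{equation}

Take $B_r(x_0)\Subset O$ on which $v\le\min\{t_0,\frac12\}$. Let $\eta=r^2-|x-x_0|^2$ and $z=v+a$, with $0<a\le\frac12$. It suffices to bound $K=\max_{\overline B_r(x_0)}\eta^2Pz^{-\beta}$ independently of $a$. Suppose $K\ge1$. At a maximum point, $\eta$, $P$, $|\nabla v|$ and $v$ are positive. At that point set
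\[
e=\frac{\nabla v}{|\nabla v|},\qquad X=\frac{z\nabla P}{|\nabla v|P},\qquad\theta=\frac{P}{|\nabla v|^2},\qquad\rho=\frac{zf(v)}{|\nabla v|^2},\qquad\delta=\frac{z}{\eta|\nabla v|}.
\]
Then $0<\theta\le1$, and $\rho\ge\kappa(1-\theta)/2$ by $(A)$. Also $\delta^2\le1/K$, because $z^2\le z^\beta$.

The function $\Phi=\log P+2\log\eta-\beta\log z$ has zero gradient at our point, which gives $|X-\beta e|\le C\delta$. Nearby, \eqref{Pineq} bounds $\Delta\Phi$ from below by a continuous function, and this function cannot be positive at a local maximum of $\Phi$. Multiplied by $z^2/|\nabla v|^2$, this says
\begin{align*}
0&\ge\tfrac\theta2|X|^2+2\rho\,X\cdot e-|X|^2-\beta\rho+\beta-C\delta^2\\
&\ge\tfrac\theta2\beta^2+\rho(\beta-C\delta)-\beta(\beta-1)-C\delta .
\end{align*}
Hence either $C\delta\ge\beta$, or we may insert the lower bound for $\rho$ and obtain
\[
C\delta\ge\tfrac12\big(\theta\beta+(1-\theta)\kappa\big)-(\beta-1)\ge\tfrac12\min\{\beta,\kappa\}-(\beta-1)>0 .
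\]
In both cases $\delta\ge c$, and so $K\le\delta^{-2}\le C$.
\end{proof}

As in \cite{CFR}, let $h(t)=\int_0^tF^{-1/2}$, which is finite because $b<2$. We modify $h$ so as to absorb the error term in \eqref{grad}. Define
\[
\psi(t)=\exp\Big(-\int_t^{t_0}\frac fQ\Big),\qquad0<t\le t_0 .
\]
By $(A)$ we have $0\le\frac f{2F}-\frac fQ\le CfF^{\beta/b-2}$, and the last function is integrable at $0$ because $\beta>b$. Therefore
\begin{equation}\label{psi}
c\sqrt F\le\psi\le C\sqrt F\qquad\text{on }(0,t_0].
\end{equation}

\begin{proof}[Proof of Theorem \ref{semilinear}]
We work in a ball $B\Subset O$, centered on $FB(v)$, in which $v\le t_0$ and \eqref{grad} holds. Let $w=\int_0^vdt/\psi(t)$, which is comparable to $h(v)$ by \eqref{psi}. In $\{v>0\}\cap B$,
\[
|\nabla w|^2\le\frac{Q(v)}{\psi(v)^2}\le C,\qquad\Delta w=\frac{f(v)}{\psi(v)}\Big(1-\frac{|\nabla v|^2}{Q(v)}\Big)\ge0 .
\]
Since $w$ is continuous, non-negative and zero elsewhere, it is Lipschitz and subharmonic in $B$. Thus $\mu=\Delta w$ is a Radon measure in $B$.

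Next we prove non-degeneracy. The function $U(s)=h^{-1}(\sqrt2s)$ satisfies $U''=f(U)$ and $U(0)=U'(0)=0$. As $U''$ is non-decreasing, $U'(s)\le sU''(s)$. Hence $Z(x)=U(|x-y|/\sqrt n)$ satisfies $\Delta Z\le f(Z)$, and $v-Z$ is subharmonic where it is positive. If $y\in B$ and $v(y)>0$, then $v-Z$ must be positive somewhere on $\partial B_r(y)$, provided $B_r(y)\Subset B$ and $\sqrt2\,r<h(t_0)$. So $\max_{\partial B_r(y)}w\ge cr$, and by continuity this also holds for $y\in FB(v)\cap B$ and small $r$.

We conclude as in \cite{AC}. Let $y\in FB(v)\cap B$. Since $w$ is Lipschitz and non-negative, its mean over $\partial B_r(y)$ is at least $cr$. Since $w(y)=0$, this mean equals $c_n\int_0^rs^{1-n}\mu(B_s(y))\,ds$. Therefore $\limsup_{s\to0}s^{1-n}\mu(B_s(y))\ge c$. Vitali's covering lemma now gives $\Hn(FB(v)\cap B')\le C\mu(B')<\infty$ for every open ball $B'\Subset B$.
\end{proof}

\subsection{The dead core of the Grad-Mercier equation}

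\begin{proof}[Proof of Theorem \ref{sharp}]
Lemma \ref{basic} gives $g(|D_u|)\ge0$, so $|D_u|\ge\alpha$. If $|D_u|>\alpha$, then $-\Delta u>0$ on a level set of positive measure, contrary to \eqref{level}. Thus $|D_u|=\alpha$.

Now let $\alpha>0$ and $g'\ge c$ on $[\alpha,|\Omega|]$. Put $v=M-u$, $m(t)=|0<v\le t|$ and $f(t)=g(\alpha+m(t))=\phi(M-t)$. Then $\Delta v=f(v)$, the function $f$ is continuous and non-decreasing, $f(0)=0$, and $m\le Cf$. Fix $0<t\le M$.

\medskip\noindent\textit{Step 1.} We prove the lower bound by an integrated form of the argument of \cite[Lemma 4.1]{CFR}. Testing the equation with $(t-v)_+$ gives $\int_{\{v<t\}}|\nabla v|^2\le tf(t)m(t)$. For $0<s<M$, the set $\{v<s\}\Subset\Omega$ has measure at least $\alpha$, so its perimeter is at least $c$ by the isoperimetric inequality. The coarea formula and the Cauchy-Schwarz inequality yield
\[
ct\le\int_{\{0<v<t\}}|\nabla v|\le m(t)\sqrt{tf(t)}\le C\sqrt{tf(t)^3},
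\]
that is, $f(t)\ge ct^{1/3}$. Monotonicity gives $tf(t)\ge F(t)$, so $(A)$ holds with $\kappa=1$, $b=\frac43$ and $t_0=M$. As $\partial D_u$ is compact in $\Omega$, Theorem \ref{semilinear} gives $\Hn(\partial D_u)<\infty$.

\medskip\noindent\textit{Step 2.} We prove the upper bound. By compactness, \eqref{grad} holds in a neighborhood of $\partial D_u$. Outside that neighborhood, either $\nabla v=0$ or $v\ge c$. So \eqref{grad} holds in all of $\Omega$ after increasing $C_0$. We test the equation with $\zeta=1/\psi(\max\{v,t\})-1$, which vanishes on $\partial\Omega$ because $\psi(M)=1$:
\[
\int_\Omega\zeta f(v)=\int_{\{v>t\}}\frac{f(v)}{\psi(v)}\,\frac{|\nabla v|^2}{Q(v)}\le\int_{\{v>t\}}\frac{f(v)}{\psi(v)} .
\]
The last integral also occurs on the left. Cancelling it and using \eqref{psi}, we get
\[
\int_{\{v\le t\}}f(v)\le\psi(t)\int_\Omega f(v)\le C\sqrt{F(t)}\le C\sqrt{tf(t)} .
\]
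Choose $s<t$ with $f(s)=f(t)/2$. The set $\{s<v\le t\}$ has measure at least $f(t)/(2L)$, so the left-hand side is at least $f(t)^2/(4L)$. Hence $f(t)^3\le Ct$.
\end{proof}

\end{document}
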